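\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[Theorem]{Definition}

\newcommand{\hot}{\mathbin{\widehat\otimes}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\KC}{\mathbb{K}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}

\title{The Unbounded Picture of $KK$-Theory via Functional Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kaad proved that the bounded transform identifies topological unbounded $KK$-theory with $KK$-theory, and van den Dungen and Mesland showed that the equivalence relation involved is just homotopy. We give a short proof of both results. After a locally compact perturbation, the operator in any Kasparov module is the bounded transform of a selfadjoint regular operator $T$. A convexity argument then produces a function of $T$ which has bounded commutators with a given countably generated algebra. Since the lift is a function of a single operator, prescribed end points of a homotopy can be restored by linear interpolation of scalar functions.
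\end{abstract}

\section{Introduction}

Classes in Kasparov's $KK$-theory \cite{Kas} are represented by bounded operators on Hilbert $C^*$-modules, whereas the operators supplied by geometry tend to be unbounded. The two are linked by the bounded transform $D\mapsto b(D)$, where
\[
b(x):=x(1+x^2)^{-1/2}.
\]
Baaj and Julg showed that this transform sends unbounded Kasparov modules to Kasparov modules, and that it reaches every class in $KK(A,B)$ when $A$ is separable \cite{BaJu}.

The kernel was determined by Kaad. For a countably generated dense $*$-subalgebra $\sA\subseteq A$, he proved that the stable homotopy classes of unbounded Kasparov modules form an abelian group $UK^{\rm top}(\sA,B)$, which the bounded transform maps isomorphically onto $KK(A,B)$, see \cite[Theorem~7.1]{Kaa}. Van den Dungen and Mesland then showed that stable homotopy coincides with homotopy \cite{DuMe}. The corresponding isomorphism for bordism classes, asked about in \cite{DGM1}, is established in \cite{DGM2}.

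In this paper we give a short proof of Kaad's theorem, including the improvement by van den Dungen and Mesland. The precise statement is Theorem~\ref{t:main}.

The difficulty is that the Baaj--Julg lift of a homotopy $(X,F)$ from $b(D_0)$ to $b(D_1)$ need not end at $D_0$ and $D_1$. In \cite{Kaa}, this is overcome by passing to invertible Lipschitz regular representatives, using integral formulae for fractional powers, and then comparing operators with a common phase by a rotation homotopy. In \cite{DuMe}, the lift is refined so that it ends at ``dampened'' operators $f_0(D_0)$ and $f_1(D_1)$, and these are joined to $D_0$ and $D_1$ by further homotopies. The refined lift is the closure of $\frac12(Fl^{-1}+l^{-1}F)$, where $l$ comes from a quasicentral approximate unit of an auxiliary $C^*$-algebra and need not commute with $F$. Its analysis rests on the lifting results of Kucerovsky \cite{Kuc} and of Mesland and Rennie \cite{MeRe}.

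Our approach is to change $F$ first, so that the lift can be taken to be a \emph{function} of it. There are three steps.
\begin{enumerate}\itemsep=0pt
\item[1)] If $F$ is a selfadjoint contraction and $0\le k\le1$ is compact, then $G=(1-k)F(1-k)$ satisfies $1-G^2\geq k$. For suitable $k$ this forces $G=b(T)$ with $T$ selfadjoint and regular, and in the case of a homotopy $T$ ends exactly at $D_0$ and $D_1$.
\item[2)] By Mazur's lemma, there is a slowly growing function $f$ such that $f(T)$ has bounded commutators with $\sA$.
\item[3)] With $\chi$ a cut-off function near the two end points, $\chi T+(1-\chi)f(T)$ is the required unbounded homotopy.
\end{enumerate}
Selfadjointness, regularity and the resolvent condition are then all read off from the functional calculus. No earlier lifting theorem is used, and surjectivity is obtained along the way. The group structure and the transitivity of unbounded homotopy, which have separate proofs in \cite{Kaa}, are inherited from $KK(A,B)$.

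Several ingredients have a history. The convexity argument in the second step is the one used by Arveson \cite{Arv} and by Akemann and Pedersen \cite{AkPe} to produce quasicentral approximate units, and summing a series of almost central operators is the idea of \cite{BaJu}. Closest to the present work is \cite{DuMe}. From there come the ideas of supplementing $1-F^2$ by a compact operator vanishing at the end points, and of passing through dampened operators. What we add is the absorption of this compact operator into $F$, and the resulting reduction of the whole construction to scalar functions of one operator. From the literature we use only basic Hilbert module theory, the definition-level facts on $KK$-theory recalled in Section~\ref{s:bou}, and the fact that the bounded transform is well defined (Theorem~\ref{t:bj}).

\subsection{Standing assumptions}
We let $A$ be a separable and $B$ a $\sigma$-unital $\zz/2\zz$-graded $C^*$-algebra, and we let $\sA\subseteq A$ be a dense graded $*$-subalgebra which is countably generated as a $*$-algebra. Taking words in the homogeneous components of the generators and their adjoints, we obtain a sequence $a_1,a_2,\ldots$ of homogeneous elements whose linear span is $\sA$. Commutators are graded, and grading operators are denoted by $\gamma$. We put $I:=[0,1]$ and $IB:=C(I,B)$. Since $IB$ is $\sigma$-unital, everything stated for $B$ applies to $IB$ as well.

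\section{Kasparov modules}\label{s:bou}

This section fixes the notation for the bounded theory, for which we refer to \cite[Section~4]{Kas} and \cite[Chapter~17]{Bla}. A \emph{correspondence} from $A$ to $B$ will mean a countably generated graded Hilbert $B$-module $X$ with an even, possibly degenerate, $*$-homomorphism from $A$ to the adjointable operators $\LL(X)$. The compact operators are denoted by $\KC(X)$. An operator $R\in\LL(X)$ is \emph{locally compact} when $aR$ and $Ra$ are compact for all $a\in A$.

A Hilbert $IB$-module $X$ has \emph{fibres} $X_t:=X\hot_{{\rm ev}_t}B$ for $t\in I$. There are canonical surjections $X\to X_t$, $\xi\mapsto\xi_t$, with $\inn{\xi_t,\eta_t}=\inn{\xi,\eta}(t)$. Hence
\begin{equation}\label{eq:norm}
t\mapsto\|\xi_t\|\ \text{ is continuous}\qquad\text{and}\qquad\|\xi\|=\max_{t\in I}\|\xi_t\|.
\end{equation}
Each $R\in\LL(X)$ has fibres $R_t\in\LL(X_t)$, which are compact if $R$ is. The algebra $C(I)$ acts on $X$ by even central elements of $\LL(X)$, with $(\psi\xi)_t=\psi(t)\xi_t$.

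\begin{dfn}
A \emph{Kasparov module} from $A$ to $B$ consists of a correspondence $X$ and an odd $F\in\LL(X)$ such that $a(F-F^*)$, $a(F^2-1)$ and $[F,a]$ are compact for every $a\in A$. It is \emph{degenerate} if all these operators vanish. A \emph{homotopy} between two Kasparov modules is a Kasparov module from $A$ to $IB$ whose fibres at $0$ and $1$ are unitarily equivalent to them, by even unitaries intertwining the actions of $A$.
\end{dfn}

We use the following standard facts. Homotopy is an equivalence relation, the set $KK(A,B)$ of homotopy classes is an abelian group under direct sum, and degenerate modules represent zero. If $(X,F)$ is a Kasparov module and $F'-F$ is odd and locally compact, then $(X,F')$ is a Kasparov module, homotopic to $(X,F)$ along the straight line. We call $F'$ a \emph{locally compact perturbation} of $F$. Finally, Kasparov modules can be pushed forward along even $*$-homomorphisms of the coefficient algebra.

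\section{Unbounded Kasparov modules}

We first recall the functional calculus on a Hilbert $C^*$-module $X$, see \cite{Wor} and \cite[Chapters~9 and~10]{Lan}.
\begin{enumerate}
\item[(F1)] The map $T\mapsto b(T)$ is a bijection from the selfadjoint regular operators on $X$ onto the selfadjoint contractions $G\in\LL(X)$ for which $1-G^2$ has dense image. We have $1-b(T)^2=(1+T^2)^{-1}$, and $T$ is odd if and only if $b(T)$ is odd.
\item[(F2)] Let $\Omega$ be a locally compact Hausdorff space and let $\pi\colon C_0(\Omega)\to\LL(X)$ be a nondegenerate $*$-homomorphism. Then $\pi$ extends to $C_b(\Omega)$, and it sends bounded sequences which converge uniformly on compact sets to strongly convergent sequences. Every continuous $\phi\colon\Omega\to\rr$ determines a selfadjoint regular operator $\pi(\phi)$, with $h(\pi(\phi))=\pi(h\circ\phi)$ for all $h\in C_b(\rr)$. The calculus $h\mapsto h(T)$ of a selfadjoint regular operator $T$ is of this form, with $\Omega=\rr$.
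\end{enumerate}
The domain of a selfadjoint regular operator $S$ is the image of $(i+S)^{-1}$. It follows that for continuous real functions with $|\psi|\le C|\phi|$ for some constant $C$, we have
\begin{equation}\label{eq:dom}
\Dom(\phi(T))\subseteq\Dom(\psi(T))\qquad\text{and}\qquad\psi(T)\big(i+\phi(T)\big)^{-1}=\Big(\frac{\psi}{i+\phi}\Big)(T).
\end{equation}

\begin{dfn}
An \emph{unbounded Kasparov module} from $\sA$ to $B$ consists of a correspondence $X$ from $A$ to $B$ and an odd selfadjoint regular operator $D$ on $X$ such that, for every $a\in\sA$,
\begin{enumerate}\itemsep=0pt
\item[1)] $a\Dom(D)\subseteq\Dom(D)$ and $[D,a]$ has a bounded extension $d_D(a)$ to $X$;
\item[2)] $a(i+D)^{-1}$ is compact.
\end{enumerate}
\end{dfn}

The operator $d_D(a)$ is adjointable, with adjoint $\pm d_D(a^*)$ for homogeneous $a$. The next result is what makes the bounded transform well defined.

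\begin{Theorem}[{\cite{BaJu}, see also \cite[Proposition~17.11.3]{Bla}}]\label{t:bj}
If $(X,D)$ is an unbounded Kasparov module from $\sA$ to $B$, then $(X,b(D))$ is a Kasparov module from $A$ to $B$.
\end{Theorem}

Whenever $T$ is selfadjoint and regular and $(X,b(T))$ is a Kasparov module, the operator $(1+T^2)^{-1}=1-b(T)^2$ is locally compact. The multiples of $(1+x^2)^{-1}$ are dense in $C_0(\rr)$, so in this situation
\begin{equation}\label{eq:loc}
h(T)\ \text{ is locally compact for every }h\in C_0(\rr).
\end{equation}

A selfadjoint regular operator $S$ on a Hilbert $IB$-module $X$ has selfadjoint regular fibres $S_t=S\hot_{{\rm ev}_t}1$, characterized by $h(S_t)=h(S)_t$ for $h\in C_b(\rr)$. The assertion that $\xi\in\Dom(S)$ and $S\xi=\eta$ amounts to the equation $\xi=(i+S)^{-1}(i\xi+\eta)$, which can be checked in each fibre. Thus, for $\xi,\eta\in X$,
\begin{equation}\label{eq:graph}
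\xi\in\Dom(S),\ S\xi=\eta\quad\Longleftrightarrow\quad\xi_t\in\Dom(S_t),\ S_t\xi_t=\eta_t\ \text{ for all }t\in I.
\end{equation}
Since $X\to X_t$ is onto, we also have $\Dom(S_t)=\{\xi_t\mid\xi\in\Dom(S)\}$. In particular, if $(X,S)$ is an unbounded Kasparov module, then so is each $(X_t,S_t)$, and $d_{S_t}(a)=d_S(a)_t$.

\section{Homotopies and stable homotopies}

In this section we recall the relations introduced in \cite{Kaa} and check that the bounded transform respects them. We do not assume that they are transitive, since this will follow from the main theorem.

\begin{dfn}\label{d:spe}
An unbounded Kasparov module $(X,D)$ is \emph{spectrally decomposable} if there is a projection $P\in\LL(X)$ with the following properties:
\begin{enumerate}\itemsep=0pt
\item[1)] $P\Dom(D)\subseteq\Dom(D)$ and $DP=PD$ on $\Dom(D)$;
\item[2)] $DP$ and $D(P-1)$ are positive;
\item[3)] $aP=Pa$ for even $a\in A$, and $aP=(1-P)a$ for odd $a\in A$;
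\item[4)] $\gamma P=(1-P)\gamma$.
\end{enumerate}
\end{dfn}

\begin{dfn}
Two unbounded Kasparov modules from $\sA$ to $B$ are \emph{homotopic} if they are unitarily equivalent to the fibres at $0$ and $1$ of an unbounded Kasparov module from $\sA$ to $IB$. They are \emph{stably homotopic} if they become homotopic after a spectrally decomposable module has been added to each of them. The \emph{topological unbounded $KK$-theory} $UK^{\rm top}(\sA,B)$ is the set of stable homotopy classes, with the addition induced by direct sum.
\end{dfn}

The following is the elementary direction of the main theorem, compare \cite[Lemma~4.2]{Kaa}.

\begin{prop}\label{p:easy}
The bounded transforms of stably homotopic unbounded Kasparov modules have the same class in $KK(A,B)$.
\end{prop}

\begin{proof}
The bounded transform commutes with direct sums, unitary equivalences and passage to fibres. By Theorem~\ref{t:bj} it therefore takes homotopies to homotopies. It remains to show that $[X,b(D)]=0$ when $(X,D)$ is spectrally decomposable.

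Put $F:=b(D)$ and $V:=2P-1$. By 3) and 4) in Definition~\ref{d:spe}, $(X,V)$ is a degenerate Kasparov module. By 1), $V$ commutes with all bounded continuous functions of $D$. For $\eta\in\Dom(D)$ and $\xi:=(1+D^2)^{-1/4}\eta$, condition 2) gives
\[
\inn{\eta,FV\eta}=\inn{\xi,DP\xi}+\inn{\xi,D(P-1)\xi}\geq0.
\]
So $FV$ is a positive square root of $F^2$, that is, $FV=|F|$. Consequently $F-V=(|F|-1)V$. This operator is locally compact by \eqref{eq:loc}, since $|b|-1\in C_0(\rr)$ and $[V,a]=0$ for all $a\in A$. Hence $[X,F]=[X,V]=0$.
\end{proof}

\section{Lifting by functional calculus}

We now carry out the first two steps described in the introduction. The first produces a selfadjoint regular operator, with no regard for the commutator condition.

\begin{lem}\label{l:per}
For every Kasparov module $(X,F)$ there is an odd selfadjoint regular operator $T$ on $X$ such that $b(T)$ is a locally compact perturbation of $F$.

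Suppose in addition that the coefficient algebra is $IB$, and that $J\subseteq I$ is a closed set such that $F_t$ is the bounded transform of a selfadjoint regular operator for each $t\in J$. Then $T$ can be chosen with $b(T_t)=F_t$ for all $t\in J$.
\end{lem}

\begin{proof}
We start with the usual normalization. Put $H:=(F+F^*)/2$ and $c(x):=\max\{-1,\min\{1,x\}\}$. Then $H$ is a locally compact perturbation of $F$. So is $c(H)$, because $c(x)-x$ is a locally uniform limit of polynomial multiples of $x^2-1$. Replacing $F$ by $c(H)$ does not alter any fibre which is already a selfadjoint contraction. We may thus assume that $F=F^*$ and $\|F\|\le1$.

For an even $k\in\KC(X)$ with $0\le k\le1$, define
\[
G:=(1-k)F(1-k)\qquad\text{and}\qquad\Delta:=1-G^2.
\]
Then $G$ is an odd selfadjoint contraction and $G-F$ is compact. By (F1), we get an operator $T$ with $b(T)=G$ as soon as $\Delta$ has dense image. Now $G^2\le(1-k)^2\le1-k$, so $\Delta\geq k\geq k^2$. For $\ep>0$ this gives
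\[
\big\|k-\Delta(\ep+\Delta)^{-1}k\big\|^2=\ep^2\big\|(\ep+\Delta)^{-1}k^2(\ep+\Delta)^{-1}\big\|\le\ep^2\big\|\Delta(\ep+\Delta)^{-2}\big\|\le\ep.
\]
Hence $\Delta$ has dense image whenever $k$ has. As $X$ is countably generated, $\KC(X)$ contains a strictly positive contraction $k'$, see \cite[Proposition~6.7]{Lan}, and we may take it to be even by averaging it with $\gamma k'\gamma$. It has dense image, so the choice $k:=k'$ proves the first claim.

For the second claim take $k:=\psi k'$, where $\psi\colon I\to[0,1]$ is continuous with zero set $J$. For $t\in J$ we have $G_t=F_t$, and $\Delta_t$ has dense image by (F1). For $t\notin J$ the operator $k_t$ has dense image, and hence so has $\Delta_t$, by the estimate above. Let now $\xi\in X$ and $\ep>0$. For each $t\in I$ there is an $\eta\in X$ with $\|(\xi-\Delta\eta)_s\|<\ep$ for $s=t$, and by \eqref{eq:norm} this persists for $s$ near $t$. Patching finitely many such $\eta$ with a partition of unity on $I$, we find an $\eta\in X$ with $\|\xi-\Delta\eta\|<\ep$. So $\Delta$ has dense image, and the resulting $T$ satisfies $b(T_t)=G_t=F_t$ for $t\in J$.
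\end{proof}

The second step obtains bounded commutators by slowing down the growth of $T$. This is the only place where we need $\sA$ to be countably generated.

\begin{prop}\label{p:slow}
Let $T$ be an odd selfadjoint regular operator such that $(X,b(T))$ is a Kasparov module from $A$ to $B$. Then there is an odd continuous function $f\colon\rr\to\rr$ with
\[
0\le f(x)\le x\quad\text{for }x\geq0\qquad\text{and}\qquad\lim_{x\to\infty}f(x)=\infty,
\]
such that $(X,f(T))$ is an unbounded Kasparov module from $\sA$ to $B$.
\end{prop}

\begin{proof}
For $m\geq1$, let $h_m$ be the odd function given by $h_m(x):=\min\{1,\max\{0,x-m\}\}$ for $x\geq0$. Fix $a\in A$. Since $h_m-b\in C_0(\rr)$, it follows from \eqref{eq:loc} that
\[
K_m:=[h_m(T),a]=[b(T),a]+[(h_m-b)(T),a]
\]
is compact. We claim that $K_m\to0$ weakly in the Banach space $\KC(X)$. By (F2), $h_m(T)\to0$ strongly. So the bounded sequence $(K_m)$ tends strongly to zero, and therefore $\|K_mk\|\to0$ for every $k\in\KC(X)$. Thus $K_m\to0$ strongly in every nondegenerate Hilbert space representation of $\KC(X)$, and in particular $\omega(K_m)\to0$ for every state $\omega$. The states span the dual space, which proves the claim.

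Mazur's lemma says that zero lies in the norm closed convex hull of any weakly null sequence. We apply it, for each $n\geq1$, to the sequence $\big([h_m(T),a_1],\ldots,[h_m(T),a_n]\big)_{m\geq n}$ in $\KC(X)^n$. This yields a finite convex combination $g_n$ of the functions $h_m$, $m\geq n$, with
\begin{equation}\label{eq:small}
\big\|[g_n(T),a_j]\big\|\le2^{-n}\qquad\text{for }j\le n.
\end{equation}
The odd function $g_n$ vanishes on $[-n,n]$, maps $[0,\infty)$ into $[0,1]$, and equals $1$ for large $x$. Hence the locally finite sum
\[
f:=\sum_{n\geq1}g_n
\]
is odd and continuous, satisfies $0\le f(x)\le x$ for $x\geq0$, and tends to infinity. The operator $S:=f(T)$ is odd, selfadjoint and regular. Its resolvent is locally compact by \eqref{eq:loc}, because $(i+f)^{-1}\in C_0(\rr)$.

It remains to verify the commutator condition for $a=a_j$. Put $f_N:=g_1+\dots+g_N$. By \eqref{eq:small}, the commutators $[f_N(T),a]$ converge in norm to an operator $\delta$. The functions $f_N/(i+f)$ are bounded by $1$ and converge locally uniformly to $f/(i+f)$. So \eqref{eq:dom} and (F2) show that $f_N(T)\xi\to S\xi$ for $\xi\in\Dom(S)$. For $\xi,\zeta\in\Dom(S)$ we obtain
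\[
\inn{S\zeta,a\xi}=\lim_{N\to\infty}\inn{\zeta,f_N(T)a\xi}=\big\langle\zeta,\ \delta\xi+(-1)^{\deg a}aS\xi\big\rangle.
\]
Hence $a\xi\in\Dom(S^*)=\Dom(S)$ and $[S,a]\xi=\delta\xi$.
\end{proof}

Together, the two steps recover the surjectivity theorem of \cite{BaJu}.

\begin{prop}\label{p:sur}
Every class in $KK(A,B)$ contains the bounded transform of an unbounded Kasparov module from $\sA$ to $B$.
\end{prop}

\begin{proof}
Given $(X,F)$, take $T$ from Lemma~\ref{l:per} and $f$ from Proposition~\ref{p:slow}. Since $b\circ f-b\in C_0(\rr)$, the operator $b(f(T))$ is a locally compact perturbation of $b(T)$ by \eqref{eq:loc}, and hence of $F$.
\end{proof}

\section{The bounded transform is an isomorphism}

We apply the same two steps to a homotopy, and then restore its end points.

\begin{prop}\label{p:inj}
Let $(X_0,D_0)$ and $(X_1,D_1)$ be unbounded Kasparov modules from $\sA$ to $B$. If their bounded transforms are homotopic, then $(X_0,D_0)$ and $(X_1,D_1)$ are homotopic.
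\end{prop}

\begin{proof}
{\it Reparametrization.} Let $(Z,F')$ be a homotopy between the bounded transforms, and identify its fibre at $j\in\{0,1\}$ with $(X_j,b(D_j))$. Put $J_0:=[0,1/3]$ and $J_1:=[2/3,1]$, and choose a continuous $\rho\colon I\to I$ which equals $j$ on $J_j$. Pushing forward along $\rho^*\colon IB\to IB$, $g\mapsto g\circ\rho$, gives a Kasparov module
\[
(X,F):=\big(Z\hot_{\rho^*}IB,\ F'\hot1\big).
\]
Its fibre at $t$ is $(Z_{\rho(t)},F'_{\rho(t)})$, via the identification $(\zeta\otimes g)_t=\zeta_{\rho(t)}g(t)$. In particular, $(X_t,F_t)=(X_j,b(D_j))$ for $t\in J_j$.

Put $\chi_0(t):=\max\{0,1-3t\}$, $\chi_1(t):=\chi_0(1-t)$ and $\chi:=\chi_0+\chi_1$. Each $L\in\LL(X_j)$ determines a bounded operator $\chi_jL$ on $X$ such that
\begin{equation}\label{eq:ext}
(\chi_jL\xi)_t=\chi_j(t)L\xi_t\quad\text{for }t\in J_j\qquad\text{and}\qquad(\chi_jL\xi)_t=0\quad\text{for }t\notin J_j.
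\end{equation}
Indeed, for $\xi=\zeta\otimes g$ choose $\zeta'\in Z$ with $\zeta'_j=L\zeta_j$. Then $\zeta'\otimes\chi_jg$ has the required fibres. By \eqref{eq:norm}, this prescription is well defined and extends by linearity and continuity to $X$.

\smallskip
{\it The operator.} Lemma~\ref{l:per}, with $J=J_0\cup J_1$, provides an odd selfadjoint regular operator $T$ such that $(X,b(T))$ is a Kasparov module and $b(T_t)=b(D_j)$ for $t\in J_j$. By (F1), $T_t=D_j$ for these $t$. Proposition~\ref{p:slow} provides a function $f$ such that $S:=f(T)$ defines an unbounded Kasparov module from $\sA$ to $IB$. Consider
\[
\phi(t,x):=\chi(t)x+(1-\chi(t))f(x),\qquad(t,x)\in I\times\rr.
\]
This function is odd in $x$. Since $f(x)$ lies between $0$ and $x$, we have
\begin{equation}\label{eq:phi}
\max\big\{|f(x)|,\ \chi(t)|x|\big\}\le|\phi(t,x)|\le|x|.
\end{equation}

The central action of $C(I)$ and the functional calculus of $T$ combine to a nondegenerate $*$-homomorphism $\pi\colon C_0(I\times\rr)\to\LL(X)$ with $\pi(\psi\otimes h)=\psi h(T)$. Its image consists of locally compact operators, by \eqref{eq:loc}. Using (F2), we define the odd selfadjoint regular operator
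\[
D:=\pi(\phi).
\]
Its fibre at $t$ is $D_t=\phi(t,T_t)$, so its fibres at $0$ and $1$ are the given operators $D_0$ and $D_1$. By \eqref{eq:phi} we have $(i+\phi)^{-1}\in C_0(I\times\rr)$, so $(i+D)^{-1}$ is locally compact.

\smallskip
{\it Commutators.} Let $a\in\sA$ be homogeneous. Using \eqref{eq:ext}, define the bounded operator
\[
\delta:=\chi_0d_{D_0}(a)+\chi_1d_{D_1}(a)+(1-\chi)d_S(a)
\]
on $X$, and write $\delta_t$ for its action in the fibre at $t$. If $\chi(t)=0$, then $D_t=S_t$. Otherwise $\chi(t)=\chi_j(t)>0$ for exactly one $j$, and $T_t=D_j$. In this case \eqref{eq:phi} and \eqref{eq:dom} give
\[
\Dom(D_t)=\Dom(D_j)\subseteq\Dom(S_t)\qquad\text{and}\qquad D_t=\chi(t)D_j+(1-\chi(t))S_t.
\]
In both cases $a$ preserves $\Dom(D_t)$, and $[D_t,a]=\delta_t$ on this domain. For $\xi\in\Dom(D)$, the vector $\eta:=\delta\xi+(-1)^{\deg a}aD\xi$ therefore satisfies $D_t(a\xi)_t=\eta_t$ for every $t\in I$. By \eqref{eq:graph}, $a\xi\in\Dom(D)$ and $[D,a]\xi=\delta\xi$.

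Thus $(X,D)$ is an unbounded Kasparov module from $\sA$ to $IB$ with the prescribed end points.
\end{proof}

\begin{Theorem}\label{t:main}
Let $A$ be a separable and $B$ a $\sigma$-unital $\zz/2\zz$-graded $C^*$-algebra, and let $\sA\subseteq A$ be a dense, countably generated, graded $*$-subalgebra. For two unbounded Kasparov modules from $\sA$ to $B$, the following are equivalent:
\begin{enumerate}\itemsep=0pt
\item[$1)$] they are homotopic;
\item[$2)$] they are stably homotopic;
\item[$3)$] their bounded transforms have the same class in $KK(A,B)$.
\end{enumerate}
In particular, homotopy and stable homotopy are the same equivalence relation. Moreover, $UK^{\rm top}(\sA,B)$ is an abelian group under direct sum, and
\[
\mathcal F\colon UK^{\rm top}(\sA,B)\to KK(A,B),\qquad[X,D]\mapsto\big[X,D(1+D^2)^{-1/2}\big],
\]
is an isomorphism of abelian groups.
\end{Theorem}

\begin{proof}
The zero module is spectrally decomposable, so 1) implies 2). Proposition~\ref{p:easy} shows that 2) implies 3), and Proposition~\ref{p:inj} shows that 3) implies 1).

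Condition 3) is an equivalence relation which is compatible with direct sums, so the same holds for 1) and 2). It follows that $\mathcal F$ is well defined, additive and injective, and it is surjective by Proposition~\ref{p:sur}. Being an additive bijection onto an abelian group, $\mathcal F$ shows that $UK^{\rm top}(\sA,B)$ is an abelian group, with the class of the zero module as neutral element, and it is an isomorphism of groups.
\end{proof}

\end{document}
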